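\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\renewcommand{\a}{\alpha}
\newcommand{\cA}{{\cal A}}
\newcommand{\cl}{{\cal L}}
\newcommand{\anm}{{{\cal A}_n(m)}}
\newcommand{\cnm}{{{\cal C}_{n+1}(m,l)}}
\newcommand{\gr}{\mathop{\mathrm{gr}}}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\bf\Large Quasi-invariants of the deformed Calogero--Moser systems:
a short proof of the Cohen--Macaulay property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
\noindent A short proof is given of the theorem of Feigin and Veselov
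that the algebras of quasi-invariants of the deformed root systems
$\anm$ and $\cnm$ are free modules over the subalgebras generated by
the first $n+1$ deformed Newton sums. The quasi-invariance conditions
are twisted by an exponential. The twisted module is free because its
highest terms form a principal ideal of the polynomial ring, and the
twist disappears after completion at the origin. The proof is
algebraic, needs no quantum integrals other than the Hamiltonian, and
covers the Coxeter case as well.
\end{abstract}

\section{Introduction}

A finite set $\cA$ of vectors with multiplicities $m_\a$ in a Euclidean
space determines the generalized Calogero--Moser operator
\begin{equation}\label{L}
\cl=\Delta-\sum_{\a\in\cA}\frac{2m_\a}{(\a,x)}\,\p_\a ,
\end{equation}
written here in the radial gauge. Chalykh and Veselov \cite{CV} found
that for root systems with integer multiplicities it has more quantum
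integrals than for generic ones. The integrals correspond to the
{\it quasi-invariants}, that is, to the polynomials $f$ satisfying
\begin{equation}\label{quasi}
f(x)-f(s_\a x)\equiv 0 \mod (\a,x)^{2m_\a}
\end{equation}
for all $\a\in\cA$, where $s_\a$ is the orthogonal reflection in the
hyperplane $(\a,x)=0$. Chalykh, Feigin and Veselov \cite{CFV1,CFV2}
discovered two non-Coxeter series, $\anm$ and $\cnm$, with the same
property.

Etingof and Ginzburg \cite{EG} proved that in the Coxeter case the
algebra $Q$ of quasi-invariants is a free module over the invariants.
Feigin and Veselov \cite[Theorem 6]{FV} extended this to $\anm$ and
$\cnm$, with deformed Newton sums in place of the basic invariants.
Their proof uses the higher quantum integrals, the holonomic system
which these define, and the Baker--Akhiezer function $\psi$ with its
symmetry. An analytic continuation argument gives $\psi(0,0)\ne0$. This
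yields a non-degenerate bilinear form on $Q$, by means of which the
fibres of the module are compared with spaces of solutions.

Other proofs are known in special cases. For Coxeter groups there are
the proofs through Cherednik algebras \cite{BEG,BC} and the proof of
Garsia and Wallach \cite{GW}, which still depends on the non-degeneracy
of the form. For $\anm$ with $m>1$ there is a proof by Feigin, presented
in \cite[Section 6]{ER}, which rests on a theorem of Etingof, Gorsky and
Losev about Cherednik algebra modules with minimal support.

In this paper we prove the theorem of Feigin and Veselov, for both
series, without any of these tools. Put
$$
g(x)=\prod_{\a\in\cA}(\a,x)^{m_\a},
$$
choose a vector $k$ with $g(k)\ne0$, and let $Q(k)$ consist of the
polynomials $f$ for which $fe^{(k,x)}$ satisfies (\ref{quasi}). The
highest terms of the elements of $Q(k)$ turn out to be exactly the
homogeneous multiples of $g$, so $Q(k)$ inherits freeness from the
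polynomial ring. On the other hand, $e^{(k,x)}$ is an invertible power
series, so $Q(k)$ and $Q$ have isomorphic completions at the origin.
Since $Q$ is graded, it is free too. Apart from two textbook facts of
commutative algebra, stated in Section 2, everything is proved from the
definitions.

The closest earlier work is that of Burban and Zheglov \cite{BZ} on the
planar case, where $Q$ is Cohen--Macaulay for every configuration of
lines. They consider the same modules $Q(k)$ and show that these are
projective of rank one over $Q$. For Baker--Akhiezer configurations they
identify $Q(k)$ with the spectral module of the system and find its
Hilbert function, which is the numerical form of our Proposition
\ref{top} in dimension two. They also note that the Cohen--Macaulay
property of the spectral module follows from results of Chalykh
\cite{Ch} and of Kurke and Zheglov \cite{KZ}. In any dimension, Lemma
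\ref{inv} below is known \cite{CFV2,FV}, and Proposition \ref{top} can
be extracted from the existence and uniqueness arguments for the
Baker--Akhiezer function \cite{CV,CFV2}. The idea of lowering degrees
with $\cl-(k,k)$ comes from Berest's formula \cite{B} and its proof in
\cite{CFV2}. What we add is a direct proof of Proposition \ref{top} and
the passage from $Q(k)$ back to $Q$, which we have not seen used to
establish the Cohen--Macaulay property.

\section{Deformed root systems and Newton sums}

By a {\it configuration} we mean a non-empty finite set $\cA$ of pairwise
non-collinear vectors $\a\in\C^N$ with positive integer multiplicities
$m_\a$, such that $(\a,\a)\ne0$ for the standard bilinear form. Vectors
of multiplicity zero are discarded. We write $\p_v=(v,\p/\p x)$ and
$$
R=\C[x_1,\dots,x_N],\qquad \widehat R=\C[[x_1,\dots,x_N]].
$$

A series $f\in\widehat R$ is called {\it $\a$-quasi-invariant} if it
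satisfies (\ref{quasi}) for the given $\a$. In orthonormal coordinates
$t,y_1,\dots,y_{N-1}$ with $t$ proportional to $(\a,x)$, this means that
the expansion of $f$ in $t$ does not contain the powers
$t,t^3,\dots,t^{2m_\a-1}$. For $m_\a=1$ it says that $\p_\a f$ vanishes
on $(\a,x)=0$. The series which are $\a$-quasi-invariant for all
$\a\in\cA$ form an algebra $\widehat Q$, and $Q=\widehat Q\cap R$. A
series lies in $\widehat Q$ if and only if all its homogeneous
components lie in $Q$. Note that $g^2\widehat R\subset\widehat Q$.

Only two properties of the configuration will matter.
\begin{itemize}
\item[(A)] For each $\a\in\cA$ the polynomial $g_\a=g/(\a,x)^{m_\a}$ is
$\a$-quasi-invariant.
\item[(B)] The algebra $Q$ contains homogeneous polynomials
$\theta_1,\dots,\theta_N$ of positive degrees whose only common zero in
$\C^N$ is the origin.
\end{itemize}
Given (B), we put
$$
P=\C[\theta_1,\dots,\theta_N]\subset Q,\qquad
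\mu=\deg\theta_1\cdots\deg\theta_N .
$$
The two facts that we take from commutative algebra are the following.
\begin{itemize}
\item[(F1)] If $N$ homogeneous polynomials $\theta_i\in R$ of positive
degrees have no common zero except the origin, then they are
algebraically independent, and $R$ is a free module over
$\C[\theta_1,\dots,\theta_N]$ with a homogeneous basis of
$\prod\deg\theta_i$ elements (see \cite[Section 3]{St}).
\item[(F2)] For an ideal $I$ of a Noetherian ring, the $I$-adic
completion $E\mapsto E^\wedge$ is an exact functor on finitely generated
modules, and $E/IE\cong E^\wedge/IE^\wedge$ for such modules (see
\cite[Propositions 10.12--10.15]{AM}).
\end{itemize}

We now describe the deformed root systems. Here $N=n+1$, and the indices
$i,j$ run from $1$ to $n$, with $i<j$ in the lists of vectors.

The system $\anm$, where $m$ is a positive integer, is formed by the
vectors $e_i-e_j$ of multiplicity $m$ and $e_i-\sqrt m\,e_{n+1}$ of
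multiplicity $1$. With $z=\sqrt m\,x_{n+1}$, its deformed Newton sums are
$$
p_s=x_1^s+\dots+x_n^s+m^{-1}z^s .
$$

The system $\cnm$ depends on non-negative integers $m,l$. The number
$\kappa=(2m+1)/(2l+1)$ is required to be an integer if $n\ge2$. The
vectors are
$$
e_i\pm e_j,\qquad 2e_i,\qquad 2\sqrt\kappa\,e_{n+1},\qquad
e_i\pm\sqrt\kappa\,e_{n+1},
$$
with multiplicities $\kappa$, $m$, $l$ and $1$ respectively. With
$z=\sqrt\kappa\,x_{n+1}$, the deformed Newton sums are
$$
q_s=x_1^{2s}+\dots+x_n^{2s}+\kappa^{-1}z^{2s}.
$$

\begin{prop}\label{check}
The systems $\anm$ and $\cnm$ have the properties {\rm (A)} and
{\rm (B)}, with $\theta_s=p_s$ and $\theta_s=q_s$ respectively,
$s=1,\dots,n+1$.
\end{prop}

\proof Put $c=m$ in the first case and $c=\kappa$ in the second. If $\a$
is not of the form $e_i\pm\sqrt c\,e_{n+1}$, then $s_\a$ fixes all
$\theta_s$ and permutes the vectors of $\cA$ up to sign, preserving the
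multiplicities. Hence $g_\a(s_\a x)=\pm g_\a(x)$. The sign is plus,
because $g_\a$ does not vanish identically on $(\a,x)=0$.

Since $\cnm$ is symmetric under $z\mapsto-z$, it remains to consider
$\a=e_i-\sqrt c\,e_{n+1}$. Here $m_\a=1$, the hyperplane is $x_i=z$, and
$\p_\a=\p/\p x_i-c\,\p/\p z$. The derivatives
$$
\p_\a p_s=s(x_i^{s-1}-z^{s-1}),\qquad
\p_\a q_s=2s(x_i^{2s-1}-z^{2s-1})
$$
vanish at $x_i=z$, so $\theta_s\in Q$. For $\anm$ we have
$$
\frac{\p_\a g_\a}{g_\a}=\sum_{j\ne i}
\Bigl(\frac m{x_i-x_j}+\frac m{x_j-z}\Bigr),
$$
which vanishes at $x_i=z$. For $\cnm$ we have
$$
\frac{\p_\a g_\a}{g_\a}=\frac m{x_i}-\frac{\kappa l}z
+\frac{1-\kappa}{x_i+z}+\sum_{j\ne i}
\Bigl(\frac{2\kappa x_i}{x_i^2-x_j^2}+\frac{2\kappa z}{x_j^2-z^2}\Bigr),
$$
which at $x_i=z$ equals $\bigl(2m+1-\kappa(2l+1)\bigr)/(2z)=0$. This
proves (A).

Finally, suppose that $\theta_1,\dots,\theta_{n+1}$ vanish at a non-zero
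point. Let $a_1,\dots,a_r$ be the distinct non-zero numbers among
$x_1,\dots,x_n,z$ (among their squares, in the case of $\cnm$), so that
$1\le r\le n+1$. As $c>0$, collecting equal terms gives
$$
w_1a_1^s+\dots+w_ra_r^s=0,\qquad s=1,\dots,r,
$$
with positive $w_1,\dots,w_r$. This is impossible, since the Vandermonde
determinant $\det(a_j^s)$ is not zero. \qed

\section{Calogero--Moser operator and twisted quasi-invariants}

In this section $\cA$ is any configuration with the property (A). The
operator (\ref{L}) can be written as
$\cl f=\Delta f-2g^{-1}(\nabla g,\nabla f)$.

\begin{lemma}\label{inv}
The operator $\cl$ preserves $Q$ and $\widehat Q$.
\end{lemma}

\proof As $\cl$ is homogeneous, it is enough to consider $f\in Q$. Fix
$\a\in\cA$, take the coordinates $t,y$ of Section 2, and put
$\nu=m_\a$, $K=\C(y)$. The ring
$$
B=K[[t^2]]+t^{2\nu+1}K[[t]]
$$
is stable under the derivations $\p/\p y_j$ and contains $f$. By (A) it
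contains $g_\a$, and hence also $1/g_\a$, because $g_\a|_{t=0}\ne0$. We
have
$$
\cl f=\Bigl(\p_t^2-\frac{2\nu}t\,\p_t\Bigr)f+\Delta_yf
-\frac2{g_\a}\Bigl(\p_tg_\a\,\p_tf+(\nabla_yg_\a,\nabla_yf)\Bigr).
$$
The operator in the first term sends $t^j$ to $j(j-2\nu-1)t^{j-2}$, so it
preserves $B$. Both $\p_tg_\a$ and $\p_tf$ belong to
$tK[[t^2]]+t^{2\nu}K[[t]]$, so their product is in $B$. Therefore
$\cl f\in B$. Thus the rational function $\cl f$ has no pole along
$(\a,x)=0$, and its expansion omits $t,t^3,\dots,t^{2\nu-1}$. Since this
holds for every $\a$, we get $\cl f\in Q$. \qed

For $k\in\C^N$ define the space of {\it twisted quasi-invariants}
$$
Q(k)=\{f\in R:\ fe^{(k,x)}\in\widehat Q\}.
$$
It is a $Q$-module containing $g^2R$, and $Q(0)=Q$. Conjugation of
$\cl-(k,k)$ by the exponential gives the operator
\begin{equation}\label{D}
Df=e^{-(k,x)}\bigl(\cl-(k,k)\bigr)\bigl(fe^{(k,x)}\bigr)
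=2g\,\p_k(f/g)+\cl f .
\end{equation}
This operator preserves $Q(k)$. Indeed, for $f\in Q(k)$ we have
$Df\in e^{-(k,x)}\widehat Q$ by Lemma \ref{inv}. The power series $Df$ is
a polynomial, because $g\,Df$ is a polynomial and $g$ is homogeneous.

The {\it highest term} of a non-zero polynomial is its homogeneous
component of the largest degree. Let $\gr Q(k)\subset R$ be the span of
the highest terms of the elements of $Q(k)$. Every non-zero homogeneous
element of $\gr Q(k)$ is itself such a highest term.

\begin{prop}\label{top}
If $g(k)\ne0$, then $\gr Q(k)=gR$.
\end{prop}

\proof Consider the space of rational functions $U=g^{-1}\gr Q(k)$. Since
$g^2R\subset Q(k)\subset R$, we have
$$
gR\subset U\subset g^{-1}R .
$$
Let $f\in Q(k)$ have degree $d$ and highest term $gh$. The two summands
on the right of (\ref{D}) lower the degree by one and by two
respectively. So $Df\in Q(k)$ has degree at most $d-1$, and its component
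of degree $d-1$ is $2g\,\p_kh$. Consequently
$$
\p_kU\subset U .
$$
We show that these two displayed properties force $U=R$.

Suppose that $h\in U$ is not a polynomial. Then it has a pole along some
hyperplane $(\a,x)=0$. As $(\a,k)\ne0$, each application of $\p_k$ raises
the order of this pole by one. This contradicts $U\subset g^{-1}R$, so
$U\subset R$.

Conversely, let $h\in R$ and $M=\deg g$. Choose linear coordinates
$u,v_1,\dots,v_{N-1}$ in which $\p_k=\p/\p u$. As a polynomial in $u$,
$g$ has degree $M$ and constant leading coefficient $g(k)\ne0$. Take
$F\in R$ with $\p_k^MF=h$ and divide it by $g$ with remainder:
$$
F=ga+r,\qquad a,r\in R,\quad \deg_ur<M .
$$
Then $h=\p_k^M(ga)\in U$. \qed

For example, if $N=1$ and $g=x$, then $Q$ has the basis
$1,x^2,x^3,\dots$, while $Q(k)$ has the basis $kx-1,x^2,x^3,\dots$ For
$k\ne0$ the twist closes the gap in the sequence of degrees.

\section{Freeness of the rings of quasi-invariants}

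From now on $\cA$ has both properties (A) and (B). Let $I$ be the ideal
of $P$ generated by $\theta_1,\dots,\theta_N$. By (F1) the $P$-module $R$
is finitely generated, and so are its submodules $Q(k)$.

\begin{lemma}\label{gen}
If $g(k)\ne0$, then $Q(k)$ is generated over $P$ by $\mu$ elements.
\end{lemma}

\proof Let $\gamma_1,\dots,\gamma_\mu$ be a homogeneous basis of $R$ over
$P$. By Proposition \ref{top} there are $f_i\in Q(k)$ with highest terms
$g\gamma_i$, and the highest term of any non-zero $f\in Q(k)$ has the
form $\sum a_ig\gamma_i$ with homogeneous $a_i\in P$ of the appropriate
degrees. Then $f-\sum a_if_i$ is an element of $Q(k)$ of smaller degree,
and we conclude by induction. \qed

The next lemma removes the twist.

\begin{lemma}\label{compl}
For every $k\in\C^N$ the $I$-adic completion of $Q(k)$ is the submodule
$e^{-(k,x)}\widehat Q$ of $\widehat R$. In particular,
$$
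Q(k)/IQ(k)\cong Q/IQ .
$$
\end{lemma}

\proof Put $T=\bigoplus_{\a\in\cA}R/(\a,x)^{2m_\a}R$ and define
$\rho:R\to T$ by
$$
\rho(f)_\a=f(x)-f(s_\a x)\,e^{(k,\,s_\a x-x)}\mod(\a,x)^{2m_\a}.
$$
The exponent is a multiple of $(\a,x)$, so only finitely many terms of
the exponential series contribute, and $\rho$ is well defined. It is
$P$-linear because the elements of $P$ satisfy (\ref{quasi}). After
multiplication by $e^{(k,x)}$, the equations $\rho(f)_\a=0$ become the
conditions (\ref{quasi}) for $fe^{(k,x)}$. Thus $Q(k)=\ker\rho$.

By (B) and the Nullstellensatz, $IR$ lies between the ideal
$(x_1,\dots,x_N)$ and one of its powers. Hence the $I$-adic completions
of $R$ and $T$ are $\widehat R$ and
$\bigoplus_\a\widehat R/(\a,x)^{2m_\a}\widehat R$. By continuity the
completion of $\rho$ is given by the same formula, so its kernel is
$e^{-(k,x)}\widehat Q$. By (F2) this kernel is $Q(k)^\wedge$.

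Multiplication by $e^{(k,x)}$ is now an isomorphism of $P$-modules from
$Q(k)^\wedge$ onto $\widehat Q=Q(0)^\wedge$. Reducing it modulo $I$ and
using (F2) again, we obtain the second claim. \qed

\begin{theorem}\label{general}
For any configuration with the properties {\rm (A)} and {\rm (B)}, the
$P$-module $Q$ is free, with a homogeneous basis of $\mu$ elements.
\end{theorem}

\proof Choose $k$ with $g(k)\ne0$. Lemmas \ref{gen} and \ref{compl} give
$\dim Q/IQ\le\mu$. Since $Q$ is graded, homogeneous representatives of a
basis of $Q/IQ$ generate it over $P$, by induction on the degree. So $Q$
has a system of at most $\mu$ homogeneous generators. But $Q$ contains
$g^2R$, which is a free $P$-module of rank $\mu$. Therefore these
generators span a space of dimension at least $\mu$ over the field of
fractions of $P$. It follows that there are exactly $\mu$ of them and
that they are linearly independent over $P$. \qed

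Together with Proposition \ref{check} this gives the theorem of Feigin
and Veselov.

\begin{theorem}\label{main}
For $\cA=\anm$ the algebra $Q$ is a free module of rank $(n+1)!$ over
$\C[p_1,\dots,p_{n+1}]$. For $\cA=\cnm$ it is a free module of rank
$2^{n+1}(n+1)!$ over $\C[q_1,\dots,q_{n+1}]$. In particular, these
algebras are finitely generated and Cohen--Macaulay.
\end{theorem}

\noindent{\bf Remark.} For a finite Coxeter group $W$ with invariant
multiplicities, (A) follows from the symmetry argument at the start of
the proof of Proposition \ref{check}, and (B) holds for the basic
invariants of $W$, with $\mu=|W|$. So Theorem \ref{general} also contains
the freeness theorem of Etingof and Ginzburg \cite{EG}.

\section{Baker--Akhiezer function at the origin}

The inequality $\psi(0,0)\ne0$ is the key step in both \cite{EG} and
\cite{FV}. It was not needed above, and we close by showing that it
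follows from the same considerations.

With $M=\deg g$, the Baker--Akhiezer function is given by Berest's
formula (see \cite{B} and \cite[Theorem 3.1]{CFV2})
$$
\psi(k,x)=\Pi(k,x)\,e^{(k,x)},\qquad \Pi=\frac1{2^MM!}\,D^M(g^2),
$$
which we may take as its definition. Since $D$ preserves $Q(k)$, we have
$\Pi\in Q(k)$ for every $k$. Expanding $D^M$ by (\ref{D}), we see that
$\Pi=\Pi_M+\dots+\Pi_0$, where $\Pi_j$ is a polynomial homogeneous of
degree $j$ both in $k$ and in $x$, and $\Pi_M=g(k)g(x)$. In particular,
$\psi(k,0)=\psi(0,0)$ for all $k$.

\begin{cor}
For any configuration with the properties {\rm (A)} and {\rm (B)} one has
$\psi(0,0)\ne0$.
\end{cor}

\proof Fix $k$ with $g(k)\ne0$. Differentiation of $\psi$ in the
variables $k_i$ preserves quasi-invariance in $x$. So for a non-zero
homogeneous $h\in R$ we have
$$
h(\p/\p k_1,\dots,\p/\p k_N)\,\psi=f_h\,e^{(k,x)},
$$
where $f_h\in Q(k)$ has the highest term $g(k)g(x)h(x)$. By Proposition
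\ref{top} the polynomials $f_h$ span $Q(k)$. If $\psi(0,0)=0$, then
$\psi$ vanishes at $x=0$ identically in $k$, and so every $f_h$ vanishes
at the origin. The same is then true of every element of the completion
of $Q(k)$. But by Lemma \ref{compl} the completion contains
$e^{-(k,x)}$, a contradiction. \qed

\end{document}
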